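# Parametrization-independent constraints on the antiquark asymmetry of the proton from the SeaQuest experiment

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a pointwise lower bound on the $\overline{\rm MS}$ antiquark ratio $\bar d/\bar u$ from the Drell-Yan ratio $\sigma^{pd}/2\sigma^{pp}$. The bound holds for the complete NLO cross section and any acceptance in the SeaQuest range. It requires neither a functional form for the parton distribution functions (PDFs) nor an assumed $\bar d+\bar u$. It follows from a minimum principle for the annihilation kernel, and it controls the gluon and the unmeasured region $x>0.45$ with explicit constants. With the final SeaQuest data and stated benchmark sizes for these two corrections, it gives $\bar d/\bar u\ge1.21$ at $x=0.3$ (1.09 at 95% confidence level), even if $\bar d$ vanishes above $x=0.45$. The extension to NNLO and beyond at weak coupling is also presented.

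## 1 Introduction

Lepton pair production on hydrogen and deuterium probes the flavor composition of the proton sea [1]. The ratio $R=\sigma^{pd}/2\sigma^{pp}$ measured by E866 [2] suggested that $\bar d$ drops below $\bar u$ near $x=0.3$, whereas SeaQuest [3] found $R>1$ up to $x=0.45$. Guzzi *et al.* [4] added the SeaQuest data to the CT18 NNLO analysis [5] and concluded that they prefer $\bar d/\bar u\ge1$. They also noted that the CT18 functional forms had been chosen to have this behavior.

Other global fits have since included these data [6–10]. The final SeaQuest analysis [11] extracts $\bar d/\bar u$ at NLO with $\bar d+\bar u$ and all remaining PDFs fixed to CT18. The CT25 study [12] points out that the outcome depends on the assumed $\bar d+\bar u$, and it explores parametrization dependence with an ensemble of 350 fits [12,13]. In each case the conclusion applies to the PDFs that were tried. Here we obtain an inequality that holds for every PDF obeying a few shape conditions. To our knowledge, no such inequality was available beyond the Born approximation.

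The closest earlier work in method is by Candido, Forte, Giani and Hekhorn [14,15]. They argue for the positivity of $\overline{\rm MS}$ PDFs by inverting one-variable coefficient functions perturbatively, with the endpoint logarithms treated separately. The use of a kernel's off-diagonal sign to preserve an inequality is also familiar from DGLAP evolution [16]. We establish that sign for the two-variable Drell-Yan kernel, so that no expansion of its inverse is needed.

Section 2 collects the NLO formulas. The bound is stated and applied in Sec. 3 and proved in Sec. 4. Higher orders are treated in Sec. 5.

## 2 Key features of the NLO cross section

For a pair of mass $M$ and rapidity $Y$, let $x_{b,t}=(M/\sqrt s)e^{\pm Y}$. SeaQuest has $s=227$ GeV$^2$ and covers [11]

$$0.3\le x_b\le0.8,\qquad 0.13\le x_t\le X\equiv0.45 .$$

We work at leading twist, with charge symmetry and $\sigma^{pd}=\sigma^{pp}+\sigma^{pn}$. We fix $\mu_R=\mu_F=\mu=10$ GeV and $\alpha_s=0.18$, and write $a=\alpha_sC_F/2\pi\simeq0.0382$ and $\Lambda=\ln(\mu^2/M^2)$.

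All PDF symbols denote momentum densities at this scale, so $u(x)$ means $xf_u(x,\mu)$. They are Lipschitz continuous on $[0.13,1]$ and are set to zero for $x>1$. With $n_q=9e_q^2$, we define

$$q_v=q-\bar q,\quad q_+=q+\bar q,\quad V=4u_v-d_v,\quad T=u_+-d_+,\quad F=\sum_qn_qq_+ .$$

Up to a positive kinematic factor, the cross section on a nucleon $N$ is

$$\sigma^{pN}=\sum_qn_q\Big[\langle q,\bar q^N\rangle+\langle\bar q,q^N\rangle+\langle q_+,g\rangle_g+\langle g,q_+^N\rangle_g\Big],\tag{1}$$

$$\langle f_1,f_2\rangle=\int_0^1\!dz_1\!\int_0^1\!dz_2\,C(z_1,z_2)\,f_1(x_b/z_1)\,f_2(x_t/z_2).$$

The brackets $\langle f,g\rangle_g$ and $\langle g,f\rangle_g$ are defined in the same way with $C_g(z_1,z_2)$ and $C_g(z_2,z_1)$.

Let $p(z)=(1+z^2)/(1-z)$, $P(z)=z^2+(1-z)^2$ and $\delta_i=\delta(1-z_i)$. The known NLO kernels [17–19] can be written as

$$C=\delta_1\delta_2+a\Big[(\pi^2-8)\delta_1\delta_2+\delta_1c(z_2)+c(z_1)\delta_2+\frac{H}{(1-z_1)_+(1-z_2)_+}\Big],\tag{2}$$

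$$c(z)=(1+z^2)\Big[\frac{\ln(1-z)}{1-z}\Big]_++p(z)\ln\frac2{1+z}+1-z-\Lambda\,[p(z)]_+,$$

$$C_g=\frac{\alpha_s}{4\pi}\Big\{\delta_1\Big[P(z_2)\Big(\ln\frac{2(1-z_2)}{1+z_2}-\Lambda\Big)+2z_2(1-z_2)\Big]+\frac{H_g}{(1-z_1)_+}\Big\}.\tag{3}$$

In terms of $m=(1+z_1z_2)/(z_1+z_2)\ge1$, the numerators and their lower bounds are

$$H=\frac{2m^3}{1+m}(z_1^2+z_2^2)\ge z_1^2(1+z_2^2),\qquad
H_g=\frac{2mz_1}{1+z_1}\big[(1-z_1z_2)^2+m^2z_2^2\big]\ge z_1^2P(z_2).\tag{4}$$

The integral of $C$ over the unit square is the first moment of the inclusive coefficient function. It equals $1+ac_0$, with $c_0=4\pi^2/3-7/2$ [14].

**Flavor decomposition.** Let $\lambda=1+\epsilon\ge1$. We use $\langle q,\bar q^N\rangle+\langle\bar q,q^N\rangle=\langle q_v,\bar q^N\rangle+\langle\bar q,q_+^N\rangle$ and exchange $u\leftrightarrow d$ in the neutron. Equation (1) then gives the identity

$$\sigma^{pn}-\lambda\sigma^{pp}=\langle V,\bar d-\lambda\bar u\rangle-S,\tag{5}$$

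$$\begin{aligned}S={}&\langle4\bar u-\bar d,\lambda u_+-d_+\rangle+\epsilon\big[\langle\bar d,u_++d_+\rangle+\langle d_v,\bar u+\bar d\rangle+\sigma_h\big]\\&+\epsilon\langle F,g\rangle_g+\langle g,3T+\epsilon F\rangle_g .\end{aligned}\tag{6}$$

Here $\sigma_h=\sum_{q\ne u,d}n_q(\langle q,\bar q\rangle+\langle\bar q,q\rangle)$.

**Acceptance.** For any weight $A(x_b,x_t)\ge0$, including the kinematic factor, we write

$$\overline Z(x_t)=\frac{\int dx_b\,A\,Z}{\int dx_b\,A\,V(x_b)} .$$

The measured ratio obeys $2R-1=\overline{\sigma^{pn}}/\overline{\sigma^{pp}}$, where $\overline{\sigma^{pp}}>0$.

## 3 A bound on $\bar d/\bar u$ vs. the final SeaQuest data

### 3.1 The bound

We use two shape conditions.

- A function $f$ *falls beyond* $x$ if $f(x)\ge0$ and $f(y)\le f(x)$ for all $y>x$.
- It is *valence-like beyond* $x$ if $f(y)\ge f(x)\,[(1-y)/(1-x)]^6\ge0$ for $x\le y\le1$.

Throughout, we assume that $V(x_b)>0$ and that $V$ falls beyond every accepted $x_b$. On ordinary numbers, $(\cdot)^+$ denotes the positive part.

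**Result 1.** *Let $0.13\le x<X$, and suppose that $2R(x_t)-1\ge\lambda$ for $x\le x_t\le X$. Define*

$$\eta=\frac1{1.3}\max_{[x,X]}\big(-\overline S\big)^+,\qquad \tau=\max_{[X,1]}\big(\lambda\bar u-\bar d\big)^+ .$$

*Then*

$$\boxed{\ \bar d(x)\ \ge\ \lambda\,\bar u(x)-\eta-\omega\,(\tau-\eta)^+\ }\tag{7}$$

*with $\omega=1$. If also $x\ge0.24$ and $V$ is valence-like beyond every $x_b$, one may take*

$$\omega=\frac J{1.3+J},\qquad J=a\,(t^2+12t+12),\qquad t=\ln\frac X{X-x}.\tag{8}$$

At $x=0.25$, $0.30$ and $0.35$, Eq. (8) gives $\omega<0.40$, $0.44$ and $0.49$. The next statement bounds $\eta$ without any convolution integral. Subscripts $b$ and $t$ denote values at $x_b$ and $x_t$.

**Result 2.** *Let $x\ge0.24$. Suppose that, for all accepted $x_b$ and all $x_t\in[x,X]$:*

1. *both arguments of each annihilation bracket in Eq. (6) fall beyond their respective momentum fractions;*
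2. *$F$ is valence-like beyond $x_b$, and $3T+\epsilon F$ is valence-like beyond $x_t$;*
3. *$y^2g(y)$ is nonnegative and nonincreasing for $y\ge0.24$.*

*Then*

$$\eta\le\max_{[x,X]}\big(0.019\,\overline{S_g}-\overline{S_0}\big)^+,\tag{9}$$

*where*

$$S_g=\epsilon F_b\,g_t+g_b(3T+\epsilon F)_t,$$

$$S_0=(4\bar u-\bar d)_b(\lambda u_+-d_+)_t+\epsilon\,\bar d_b(u_++d_+)_t+\epsilon\,(d_v)_b(\bar u+\bar d)_t\ \ge0 .$$

One may drop $S_0$ from Eq. (9). The resulting bound on $\eta$ involves only $V$, $F$, $T$ and the gluon, and it holds for any size of $\bar d+\bar u$.

**The sign of the asymmetry.** For $\lambda=1$, the target gluon and all heavier flavors cancel, leaving $S=\langle4\bar u-\bar d,T\rangle+3\langle g,T\rangle_g$. Suppose that $\overline S\ge0$ and $R\ge1$ on $[x,X]$. Then Eq. (7) becomes

$$(\bar u-\bar d)(x)\le\omega\,\max_{y\ge0.45}\big(\bar u-\bar d\big)^+(y).\tag{10}$$

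A deficit of $\bar d$ therefore cannot be confined to the measured range. Where Eq. (8) applies and $x\le0.35$, such a deficit requires one more than twice as large, in absolute terms, above $x=0.45$.

**Sharpness.** The coefficient $\lambda$ in Eq. (7) cannot be increased. Take the acceptance at $x_b=0.5$ and no gluon or heavier flavors. Let $\bar d=\lambda\bar u$, with $\bar u$ and $d_v$ vanishing above $0.5$. Then $S=\tau=0$ and $2R-1=\lambda$, so Eq. (7) is an equality.

Both correction terms are also needed. Already at Born level, $\bar d>4\bar u$ in the beam can give $R>1$ with a symmetric sea at $x_t$. At NLO, a deficit of $\bar d$ above $X$ raises the first term of Eq. (5) below $X$, as Eq. (16) shows.

### 3.2 Impact of the final SeaQuest ratios

The three highest bins of Ref. [11] are listed below, with statistical and systematic errors.

| $x_t$ | $R$ |
|---|---|
| 0.24–0.29 | $1.232\pm0.029\pm0.037$ |
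| 0.29–0.35 | $1.205\pm0.040\pm0.052$ |
| 0.35–0.45 | $1.212\pm0.055\pm0.047$ |

A pointwise bound requires an interpolation of the measured $R$. A constant describes these bins with a statistical $\chi^2=0.3$ for two degrees of freedom. We average with statistical weights, taking the statistical errors as independent and the systematic errors as fully correlated. We also include the deuteron uncertainty of $(0.5+5x_t)\%$ assigned in Ref. [3]. This gives

$$R=1.221\pm0.022\pm0.043\pm0.024,\qquad \lambda=1.44\pm0.11 ,$$

or $\lambda\ge1.26$ at the one-sided 95% confidence level (CL).

We evaluate Eq. (7) at $x=0.3$ for benchmark sizes of the two corrections. For the unmeasured region we assume $\bar u(y)\le0.2\,\bar u(0.3)$ at all $y\ge0.45$. A $(1-x)^7$ falloff would give 0.185.

For $\eta$ we use both zero and $0.4\,\epsilon\,\bar u(0.3)$. The second value is suggested by the following illustrative round numbers, which are not taken from a particular fit.

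- At $x_b=0.5$: $(V,F,d_v,g,\bar u,\bar d)=(0.5,\,0.6,\,0.04,\,0.02,\,0.0003,\,0.0005)$.
- At $x_t=0.3$: $(u_+,d_+,F,g,\bar u,\bar d)=(0.40,\,0.17,\,1.8,\,0.12,\,0.006,\,0.009)$.

For $\lambda=1.44$, they give $(0.019S_g-S_0)/V_b=0.37\,\epsilon\,\bar u_t$.

| Assumption above $x=0.45$ | $\eta=0$ | $\eta\le0.4\,\epsilon\,\bar u(0.3)$ |
|---|---|---|
| $\bar d\ge\lambda\bar u$ | 1.44 (1.26) | 1.26 (1.15) |
| $\bar d\ge\bar u$ | 1.40 (1.23) | 1.26 (1.15) |
| $\bar d\ge0$ | 1.31 (1.14) | 1.21 (1.09) |

*Table 1. Lower bounds on $\bar d/\bar u$ at $x=0.3$ and $\mu=10$ GeV, for the central $R$ and, in parentheses, at 95% CL.*

The assumption of a constant $R$ can be relaxed to a separate value in each bin. The smallest of the three individual 95% limits is then a 95% limit on the smallest true value, whatever the correlations. This gives $\lambda\ge1.16$, and the weakest entry of Table 1 becomes 1.02.

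For comparison, E866 extracted $\bar d/\bar u=0.35\pm0.40$ at $x=0.31$ [2,3]. Under the conditions above, no choice of functional form brings the SeaQuest result near that central value.

## 4 A minimum principle for the Drell-Yan kernel

### 4.1 The sign of the annihilation kernel

For $z,z'<1$, let $G(z',z)=H/[(1-z')(1-z)]$, and define $w$ by $\int_0^1dz'\,C(z',z)=-a\,w(z)$. Equation (2) gives

$$w(z)=p(z)\Big[\Lambda+\ln\frac{1+z}{2(1-z)}\Big]-(1-z)-I(z),\qquad I(z)=\int_0^1dz'\Big[G(z',z)-\frac{p(z)}{1-z'}\Big].\tag{11}$$

With $\zeta=zz'$, one has

$$G=\frac{2(1+\zeta+\zeta^2+\zeta^3)}{(1-z'^2)(1-z^2)}-\frac{4\zeta(1+\zeta)}{(z+z')^2}.$$

For $n=0,1,2,3$, the integrals $\int_0^1dz'\,[2z'^n/(1-z'^2)-1/(1-z')]$ equal $\ln2$, $-\ln2$, $\ln2-2$ and $-\ln2-1$. Hence

$$I(z)=\frac{1+z^2}{1+z}\ln2-\frac{z^2(2+z)}{1-z^2}-4z\int_0^1dz'\,\frac{z'(1+zz')}{(z+z')^2}.$$

Using $(1+z^2)/(1+z)=1-z+2z^2/(1+z)$ and $1+zz'\ge1$, we find

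$$I(z)\le(1-z)\ln2-j(z),\qquad j(z)=4z\Big[\ln\Big(1+\frac1z\Big)-\frac1{1+z}\Big].$$

The function $j$ is concave on $(0,1]$, since $j''=4(z-1)/[z(1+z)^3]$. It satisfies $j(0)=0$, $j(0.2)>0.766$ and $j(1)>0.772$.

Let $x_m=\min(x_b,x_t)$. Since $M^2\le0.8\,s\,x_m$, we have $\Lambda\ge\ln(0.55/x_m)$. It follows that

$$w(z)\ge\Phi(z)+p(z)\ln\frac z{x_m},\tag{12}$$

$$\Phi=p\,\rho-(1+\ln2)(1-z)+j,\qquad\rho(z)=\ln\frac{0.275\,(1+z)}{z(1-z)} .$$

We now show that $\Phi>0.02$ on $(0,1)$.

- **For $z\ge0.2$**, we have $p\ge1.3$, $j>0.766$ and $\rho\ge\ln[0.275(3+2\sqrt2)]>0.47$. Thus $\Phi>0.611-1.355+0.766>0.02$.
- **For $z\le0.2$**, we use $\ln\frac{1+z}{1-z}\ge2z$ and $-\ln z\ge1+\ln7.5-7.5z$ to obtain $\rho\ge1.72-5.5z>0$. Also $p\ge1$, and concavity gives $j\ge3.83z$. Thus $\Phi\ge1.72-5.5z-1.694(1-z)+3.83z>0.02$.

Equation (12), together with $p\le1+4z$ for $z\le0.6$, now yields

$$w(z)>0\quad(z\ge x_m),\qquad \int_0^{x_m}w\,dz\ge-(x_m+x_m^2)>-0.66 .\tag{13}$$

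Next, put $\beta_1(z)=f_1(x_b)-f_1(x_b/z)$ and $\beta_2(z)=f_2(x_t)-f_2(x_t/z)$. Both vanish at $z=1$, so expanding the bracket in them removes all plus prescriptions:

$$\begin{aligned}\langle f_1,f_2\rangle={}&(1+ac_0)f_1(x_b)f_2(x_t)+a\int_0^1\!dz\,w\,\big[f_2(x_t)\beta_1+f_1(x_b)\beta_2\big]\\&+a\iint dz'dz\,G(z',z)\,\beta_1(z')\beta_2(z).\end{aligned}\tag{14}$$

If both functions fall, then $\beta_{1,2}\ge0$. For $z<x_m$ they equal $f_1(x_b)$ and $f_2(x_t)$. Since $1+a(c_0-1.32)>1.3$, Eqs. (13) and (14) imply

$$\langle f_1,f_2\rangle\ge1.3\,f_1(x_b)f_2(x_t).\tag{15}$$

Finally, take $f_1=V$, leave $f_2=f$ arbitrary, and average over the acceptance. Equation (14) becomes

$$Lf(x_t)\equiv\overline{\langle V,f\rangle}=K(x_t)f(x_t)+\int_{x_t}^1dz\,\nu(x_t,z)\big[f(x_t)-f(x_t/z)\big].\tag{16}$$

Here $K=\overline{\langle V,1\rangle}\ge1.3$ by Eq. (15), where $1$ is the unit function on $(0,1]$. The kernel $\nu$ is the acceptance average of $a\,[V(x_b)w(z)+\int dz'\,G\beta_1]$. It is positive by Eq. (13).

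**Minimum principle.** *If $h$ is Lipschitz on $[x,1]$, $Lh\ge0$ on $[x,X]$, and $h\ge0$ on $[X,1]$, then $h\ge0$ on $[x,1]$.*

Otherwise $h$ would attain a negative minimum at some $y\in[x,X)$. At that point the first term of Eq. (16) is negative and the integrand is nonpositive. This contradicts $Lh(y)\ge0$.

### 4.2 The unmeasured region

We first bound $\nu$ from above. Define

$$\ell_f(x)=\int_0^1\frac{dz}{1-z}\Big[1-z^2\frac{f(x/z)}{f(x)}\Big].$$

For a valence-like function, $z^2f(x/z)/f(x)\ge[(z-x)/(1-x)]^6$ when $z\ge x$. Therefore $\ell_f(x)\le49/20-\ln(1-x)$.

For $x_t\ge0.24$, both $x_tx_b(1-x_b)$ and $x_bx_t(1-x_t)$ are at least $0.0384$. For $f$ valence-like beyond the corresponding point, this gives

$$\Lambda+\ell_f(x_b)<5,\qquad\Lambda+\ell_f(x_t)<5 .\tag{17}$$

At fixed $x_b$, Eq. (11) gives

$$\frac\nu a=p\Big[\Lambda+\ln\frac{1+z}{2(1-z)}\Big]-(1-z)+\int_0^1dz'\Big[\frac{p(z)}{1-z'}-G\,\frac{V(x_b/z')}{V(x_b)}\Big].$$

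By Eq. (4), the last integral is at most $p\,\ell_V(x_b)$. Under the conditions of Eq. (8), we therefore have

$$\nu\le2a\,\frac{5-\ln(1-z)}{1-z},\tag{18}$$

and the same holds after acceptance averaging.

**Proof of Result 1.** We compare $\bar d-\lambda\bar u$ with a ramp function. This is a standard device for maximum principles, and an analogous estimate occurs in renewal theory [20].

Let $\delta=1-x/X=e^{-t}$ and $\varphi(y)=\min\{1,(1-x/y)/\delta\}$ on $[x,1]$. Then $\varphi(x)=0$, $\varphi=1$ on $[X,1]$, and

$$\varphi(y/z)-\varphi(y)\le\min\{1,(1-z)/\delta\}.$$

Equations (16) and (18) give

$$L\varphi\ge-2a\int_0^1\frac{dv}v\,(5-\ln v)\min\{1,v/\delta\}=-J .$$

Thus $\psi=\omega+(1-\omega)\varphi$ obeys $L\psi\ge1.3\,\omega-(1-\omega)J=0$. For the choice $\omega=1$, we have $L\psi=K>0$ without using Eq. (18).

Now set $f=\bar d-\lambda\bar u$. Equation (5) and the hypothesis on $R$ give $Lf\ge\overline S\ge-1.3\,\eta$ on $[x,X]$. The function

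$$h=f+\eta+(\tau-\eta)^+\,\psi$$

therefore satisfies $Lh\ge0$ on $[x,X]$ and $h\ge0$ on $[X,1]$. The minimum principle gives $h(x)\ge0$, which is Eq. (7). ∎

### 4.3 Gluon-initiated scattering

**Proof of Result 2.** Let $f$ be valence-like beyond $x_b$. Equations (3), (4) and (17), with $g\ge0$, give

$$\langle f,g\rangle_g\ge-\frac{\alpha_s}{4\pi}f(x_b)\int_0^1dz\,P(z)\,[5-\ln(1-z)]\,g(x_t/z).$$

The third hypothesis gives $g(x_t/z)\le z^2g(x_t)$, and

$$\int_0^1dz\,z^2P(z)\,[5-\ln(1-z)]=\frac76+\frac{869}{1800}<1.65 .$$

Hence $\langle f,g\rangle_g\ge-0.024\,f_b\,g_t$. The same argument with beam and target exchanged bounds $\langle g,f\rangle_g$.

Applying Eq. (15) to the remaining terms of Eq. (6), and dropping $\sigma_h\ge0$, we obtain $S\ge1.3\,S_0-0.024\,S_g$. Equation (9) follows because $0.024/1.3<0.019$. ∎

## 5 NNLO and higher orders

The flavor decomposition extends to every order. Write each target quark distribution as $q=q_+-\bar q$. For a beam parton $i$, the kernel that multiplies $\bar q$ is then $C_{i\bar q}-C_{iq}$. Charge conjugation makes it odd under $i\to\bar\imath$, so only the valence distributions of the beam contribute to it. Consequently

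$$\overline{\sigma^{pn}}-\overline{\sigma^{pp}}=L(\bar d-\bar u)-\overline B ,$$

where $L$ depends only on those valence distributions, and $B$ involves the target only through $T$. The acceptance average of Eq. (5) holds with $\overline S=\overline B+\epsilon\,(\overline{\sigma^{pp}}-L\bar u)$.

At N$^n$LO, $L$ has the form (16) with $\nu=\sum_{r=1}^na^r\nu_r$. We assume the usual regularity of fixed-order kernels. After convolution with smooth beam PDFs, they are bounded away from $z=1$, and their endpoint expansion is uniform over the acceptance.

The generalized threshold factorization of Ref. [19] determines that expansion at arbitrary beam momentum fraction. Its leading logarithms are those of $\exp[a\ln^2(1-z)]$ in the cumulative kernel, so

$$(1-z)\,\nu_r=\frac2{(r-1)!}\,|\ln(1-z)|^{2r-1}+O\big(1+|\ln(1-z)|^{2r-2}\big).\tag{19}$$

**Result 3.** *Given Eq. (19), the minimum principle holds at each fixed order for fixed smooth valence PDFs and sufficiently small $\alpha_s$. Equation (7) then holds with $\omega=1$ and with $\min K$ in place of $1.3$. The allowed range of $\alpha_s$ does not depend on the antiquarks or the gluon.*

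**Proof.** The leading coefficient in Eq. (19) is positive, so $(1-z)\nu_r\ge-D_r$ for some finite constants $D_r$. Equation (12) gives $(1-z)\nu_1\ge(1-z)\Phi$. This has a positive infimum $D_0$, because $\Phi>0.02$ and $(1-z)\Phi\to\infty$ as $z\to1$.

Thus $\nu>0$ whenever $\sum_{r=2}^na^{r-1}D_r<D_0$. Also $K=1+O(a)$ is positive for small $a$. The proofs of the minimum principle and of Eq. (7) with $\omega=1$ used only these two properties of $L$. ∎

We have not evaluated $D_2$, so we have not shown that $\alpha_s=0.18$ lies in this range at NNLO.

## 6 Conclusions

The preference for $\bar d\ge\bar u$ found in Ref. [4] was obtained with functional forms that favor it. Equations (7)–(9) give a quantitative, pointwise inequality that needs no such choice. They hold at the same perturbative order as the final SeaQuest extraction, without its fixed $\bar d+\bar u$. They also identify what a solution with $\bar d<\bar u$ and $R>1$ would require: a negative remainder $S$, or a larger deficit of $\bar d$ above $x=0.45$.

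The explicit constants are proved at NLO only, and this work does not replace an NNLO global fit. The entries of Table 1 depend on the interpolation of $R$ and on the stated benchmarks for $\eta$ and $\tau$. We have not tested those benchmarks or the shape conditions on published PDF grids. Such a test needs only tabulated PDF values and the published acceptance, with no refit.

## References

[1] S. D. Ellis and W. J. Stirling, Phys. Lett. B **256**, 258 (1991).

[2] R. S. Towell *et al.* (E866/NuSea), Phys. Rev. D **64**, 052002 (2001), hep-ex/0103030.

[3] J. Dove *et al.* (SeaQuest), Nature **590**, 561 (2021), arXiv:2103.04024.

[4] M. Guzzi *et al.*, arXiv:2108.06596.

[5] T.-J. Hou *et al.*, Phys. Rev. D **103**, 014013 (2021), arXiv:1912.10053.

[6] C. Cocuzza *et al.*, Phys. Rev. D **104**, 074031 (2021), arXiv:2109.00677.

[7] R. D. Ball *et al.*, Eur. Phys. J. C **82**, 428 (2022), arXiv:2109.02653.

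[8] S. Alekhin *et al.*, Eur. Phys. J. C **83**, 829 (2023), arXiv:2306.01918.

[9] L. A. Harland-Lang *et al.*, arXiv:2510.03753.

[10] A. Accardi *et al.*, arXiv:2605.31424.

[11] C. H. Leung *et al.* (SeaQuest), arXiv:2512.17564.

[12] A. Ablat *et al.*, arXiv:2610.20940.

[13] M. Ponce-Chavez, arXiv:2606.06383.

[14] A. Candido, S. Forte and F. Hekhorn, JHEP **11**, 129 (2020), arXiv:2006.07377.

[15] A. Candido, S. Forte, T. Giani and F. Hekhorn, arXiv:2308.00025.

[16] C. Bourrely, J. Soffer and O. V. Teryaev, hep-ph/9710224.

[17] J. Kubar, M. Le Bellac, J. L. Meunier and G. Plaut, Nucl. Phys. B **175**, 251 (1980).

[18] V. Ravindran, J. Smith and W. L. van Neerven, Nucl. Phys. B **767**, 100 (2007), hep-ph/0608308.

[19] G. Lustermans, J. K. L. Michel and F. J. Tackmann, arXiv:1908.00985.

[20] K. B. Erickson, Trans. Amer. Math. Soc. **185**, 371 (1973).
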